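# Online Generalized-Mean Welfare Maximization: Short Proofs of Near-Optimal Regret from Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

We revisit the online allocation of $T$ items to $n$ agents under the $p$-mean welfare objective, $p\in(-\infty,1)$. Yang, Kumar and Kroer (2026) proved that samples suffice for $O(\log T/T)$ average regret. The greedy algorithm attains this rate for *i.i.d.* items, and re-solving attains it for nonstationary items of bounded density, given one historical sample per period. We give short, elementary proofs of both results, and of their guarantee under distribution shift, for the same algorithms and with no added assumptions.

For greedy, we follow the welfare itself and count the items that the currently poorest agent values highly. For re-solving, one submodularity inequality compares the optimizers of any two nearby markets. Beyond basic convexity and probability, the only tool is Hoeffding's inequality. The proofs also give slightly more: the greedy bound loses its factor of $n$, and the fast re-solving rate persists under distribution shift, up to an additive Wasserstein term.

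## 1 Introduction

A food bank routing donations and a platform routing user impressions face the same task. Each arrival must be assigned at once, and the outcome should be both efficient and equitable. Generalized means describe this tradeoff with one parameter $p$, moving from egalitarian welfare ($p\to-\infty$) through Nash welfare ($p=0$) to utilitarian welfare ($p=1$).

Yang, Kumar and Kroer (2026), henceforth YKK, showed that two natural algorithms nearly match the hindsight optimum without knowing the arrival distributions. The algorithms are simple, but their analyses are long. Much of the length comes from the objective being non-smooth where some agent has little utility. This paper shows that the difficulty can be handled cheaply.

### 1.1 Our Contributions

We reprove all three theorems of YKK, keeping their numbering. No lemma of that paper is assumed.

**Greedy under *i.i.d.* Input.** Greedy has expected regret $O(\log T/T)$ (Theorem 3.1). The constant is explicit, and depends on the distribution only through the smallest nonzero mean value. YKK obtain $O(n\log T/T)$, with a constant that also depends on how often tiny positive values occur.

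**Re-solving with a Single Sample.** When the densities are at most $\rho$, re-solving has expected regret $O(\rho n\log T/T)$ (Theorem 4.1), as in YKK.

**Distribution Shifts.** The same proof covers historical samples at average Wasserstein distance $\mathcal W$ from the true arrivals (Theorem 5.1). The shift adds $O(\mathcal W/n)$ to the regret, with or without a density bound.

### 1.2 Technical Highlights

For greedy, homogeneity shows that each step gains, in expectation, all but an $O(1/m)$ fraction of the optimal per-item welfare, where $m$ is the smallest cumulative utility. To show that $m$ grows linearly, we *follow the poorest agent*: whoever wins an item values it at least as much as the poorest agent does. This removes the conjugate functions, Hessian estimates, burn-in period and conditioning on a good event in YKK's proof.

For re-solving, the main idea is a *comparison principle*. If the support functions of two markets differ by a function with small Lipschitz constant, then their optimal utilities are close in every coordinate. Past utilities cancel in this difference, so their dependence on the historical sample causes no trouble. This replaces YKK's monotonicity and stability lemmas, their Lipschitz extension of the optimizer, and their discretization of past utilities.

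We also avoid their induction showing that all intermediate solutions stay bounded. We *stop* the analysis when boundedness first fails, because the loss accumulated by then already pays for the whole regret.

### 1.3 Relationship to Literature

**Online Generalized-Mean Maximization.** Worst-case arrivals are treated by Barman, Khan and Maiti (2022) and Huang et al. (2025), and known *i.i.d.* distributions by Balseiro and Xia (2022). Greedy-type rules for Nash welfare are studied by Gao, Kroer and Peysakhovich (2021) and Yang, Liao and Kroer (2023). The proofs in YKK are the only earlier proofs of these three theorems that we know.

For greedy, we borrow from YKK the idea of counting valuable items and bounding the winner's utility through the greedy rule. They apply it to a fixed agent, whereas our agent changes with time. Comparing greedy's expected gain with the optimum is classical; see Kapralov, Post and Vondrák (2013).

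**Re-solving and the Single Sample Paradigm.** We keep three ingredients of YKK's analysis: telescoping over clairvoyant programs, which goes back to Vera and Banerjee (2021); charging losses to near-ties; and the Wasserstein coupling for shifts. Stopping times and uniform convergence are standard in online linear programming; see Li and Ye (2022) and, for a single sample, Xu et al. (2026). Our concentration lemma uses the symmetrization argument of Vapnik and Chervonenkis (1971).

**Comparative Statics.** Our comparison principle adapts the lattice argument of Topkis (1978). It is a quantitative relative of the resource monotonicity of concave welfare maximizers (Segal-Halevi and Sziklai, 2019).

## 2 Model and Preliminaries

**Notations.** Inequalities, products $\circ$, maxima $\vee$, minima $\wedge$ and positive parts of vectors are coordinatewise. "Lipschitz" refers to the $\ell_1$ norm on $\mathbb R^n_+$. We write
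$$q=1-p>0,\qquad g(\beta,v)=\max_i\beta_iv_i .$$

### 2.1 Online Fair Allocation with Generalized-Mean Welfare

Item $t\in[T]$ has a value vector $v_t\in[0,1]^n$; any other upper bound on values is handled by rescaling. On seeing $v_t$, the algorithm irrevocably chooses $x_t\ge0$ with $\|x_t\|_1\le1$. Let $y_t=v_t\circ x_t$ and $W_t=\sum_{s\le t}y_s$. As in YKK, $T\ge n$. We take $n\ge2$, since both algorithms have zero regret for one agent.

The welfare is $f(u)=(\frac1n\sum_iu_i^p)^{1/p}$, or the geometric mean if $p=0$, extended continuously to $\mathbb R^n_+$. Let $\mathrm{OPT}$ be the largest value of $f(\frac1T\sum_tv_t\circ x_t)$ over fractional allocations chosen in hindsight. The time-averaged regret is
$$\mathcal R=\mathrm{OPT}-f(W_T/T).$$
Since $f$ is at most the arithmetic mean,
$$0\le\mathcal R\le\mathrm{OPT}\le1/n. \tag{1}$$
The function $f$ is nondecreasing, concave and $1$-homogeneous. For $w>0$ and $u\ge0$,
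$$\partial_if(w)=\frac1n\Big(\frac{f(w)}{w_i}\Big)^{q},\qquad f(u)\le\langle\nabla f(w),u\rangle, \tag{2}$$
where the inequality is the tangent bound combined with $\langle\nabla f(w),w\rangle=f(w)$.

We also use a separable form of the objective. Let $\phi(x)=x^p/p$, or $\log x$ if $p=0$. For $u>0$, set
$$\Phi(u)=\sum_i\phi(u_i)=n\,\phi(f(u)),\qquad \pi(u)=\nabla\Phi(u)=(u_i^{-q})_{i\in[n]}.$$
The function $\Phi$ is strictly concave and ranks positive vectors as $f$ does. We call $\pi(u)$ the *prices* at $u$.

### 2.2 Arrival Models

The items $v_t$ are independent, with unknown laws. Algorithms may break ties using anything observed so far, together with private randomness.

**Stationary Arrivals.** All $v_t$ have the same law.

**Nonstationary Arrivals with a Single Sample.** The laws may vary arbitrarily with $t$. The algorithm is given independent samples $h_1,\dots,h_T\in[0,1]^n$, which are also independent of the online items. The *shift* $\mathcal W$ is the average over $t$ of the $\ell_1$ Wasserstein distance between the laws of $v_t$ and $h_t$.

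### 2.3 Markets and Prices

A *market* $M=(W;S)$ consists of committed utilities $W\ge0$ and a finite list $S$ of unallocated items. Its feasible vectors are $\frac1T(W+\sum_{v\in S}v\circ x_v)$, where $x_v\ge0$ and $\|x_v\|_1\le1$. For $\beta\ge0$, the maximum of $\langle\beta,u\rangle$ over feasible $u$ is the *support function*
$$G_M(\beta)=\frac1T\Big(\langle\beta,W\rangle+\sum_{v\in S}g(\beta,v)\Big).$$
We call $M$ *nondegenerate* if it has a positive feasible vector. The following standard facts are derived in Appendix A.

**Proposition 2.1** (Optimality Conditions). *In a nondegenerate market $M$, the welfare has a unique maximizer $u$, called the optimizer. It is positive and satisfies $\langle\pi(u),u\rangle=G_M(\pi(u))$. Moreover, the dual program*
$$\min_{\beta\ge0}\Big\{G_M(\beta)+\sup_{w>0}\big(\log f(w)-\langle\beta,w\rangle\big)\Big\} \tag{3}$$
*has a unique solution, which is a positive multiple of $\pi(u)$.*

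## 3 Greedy Algorithm for Stationary Arrivals

### 3.1 The Greedy Algorithm

At step $t$, if some agent has zero utility and a positive value for the item, greedy gives the item to such an agent. We call this the *safeguard*. Otherwise, it gives the item to an agent $i$ maximizing $f(W_{t-1}+v_{t,i}e_i)$.

### 3.2 Analysis of the Greedy Algorithm

Let $\mu$ be the smallest nonzero number among the means $\mathbb E[v_{1,i}]$. (If all means vanish, so does the regret.)

**Theorem 3.1** (Regret of Greedy). *Under stationary arrivals, greedy satisfies*
$$\mathbb E[\mathcal R]\le4\max\{1,q\}\Big(\frac2\mu\Big)^{2+1/q}\,\frac{1+\log T}{T}.$$

Write $m_t=\min_iW_{t,i}$ and $\nu=\mathbb E[\mathrm{OPT}]$, and let $\mathcal F_t$ be the history through step $t$. The first lemma says that greedy gains almost $\nu$ per step once nobody is poor.

**Lemma 3.2** (Expected Gain). *For $0\le t<T$,*
$$\mathbb E\big[f(W_{t+1})-f(W_t)\mid\mathcal F_t\big]\ge\nu\Big(1-\frac{\max\{1,q\}}{m_t+1}\Big).$$

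The second says that nobody stays poor. An item that the poorest agent values highly gives substantial utility to someone who is not much richer, and this can happen only $O(n(m_t+1))$ times by step $t$.

**Lemma 3.3** (Growth of the Minimum). *If all means are positive, then for $0\le t\le T$,*
$$\mathbb E\Big[\frac1{m_t+1}\Big]\le\Big(\frac2\mu\Big)^{2+1/q}\frac{4n}{t+1}.$$

The theorem follows by summing over $t$, with $\nu\le1/n$ cancelling the factor $n$. Appendix B has the proofs.

## 4 Re-solving with a Single Sample

### 4.1 The Re-solving Algorithms

At step $t$, both algorithms form the market
$$M_t^{\mathrm r}=(W_{t-1};\,v_t,h_{t+1},\dots,h_T).$$
*Primal re-solving* allocates $v_t$ as an optimal allocation of $M^{\mathrm r}_t$ does. *Dual re-solving* solves (3) for $M_t^{\mathrm r}$ and divides the item arbitrarily among the agents with the largest product of multiplier and value.

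By Proposition 2.1, both have the following property, and it is all that we use.

> **(P)** If $M_t^{\mathrm r}$ is nondegenerate with optimizer $u$, and $v_t\ne0$, then item $t$ is fully allocated among the agents maximizing $\pi_i(u)v_{t,i}$.

### 4.2 Analysis of the Re-solving Algorithms

YKK make the next assumption for both the online and the historical sequence. We need only the latter.

**Assumption 1.** There is $\underline u\in(0,1]$ such that, almost surely, the market $(0;h_1,\dots,h_T)$ has an optimizer with every coordinate at least $\underline u$.

From now on, $C$ denotes constants depending only on $p$ and $\underline u$. The constants in YKK depend on the same parameters.

**Theorem 4.1** (Regret of Re-solving). *Suppose Assumption 1 holds and, for each $t$, the items $v_t$ and $h_t$ have the same law, with density at most $\rho$ on $[0,1]^n$. Then re-solving satisfies*
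$$\mathbb E[\mathcal R]\le C\,\frac{\rho\,n\log T}{T}.$$

The statement in YKK reads "at least" for the density. This is a misprint: their discussion and proof use an upper bound, and a positive lower bound on the whole cube would contradict Assumption 1.

#### 4.2.1 Comparison and Concentration

**Lemma 4.2** (Comparison Principle). *Let $a>0$ and $\varepsilon\in(0,1)$. Suppose the optimizer $u$ of a market $M$ has all coordinates at least $a$, and $G_{M'}-G_M$ is $\varepsilon a$-Lipschitz. Then $M'$ is nondegenerate, and its optimizer $u'$ satisfies*
$$(1-\varepsilon)u\le u'\le(1+\varepsilon)u .$$

Only one of the two optimizers has to be known in advance to be bounded below. To check the Lipschitz hypothesis, we need concentration only for sums of independent terms.

Fix a *coupling sequence* $c=(c_1,\dots,c_T)$, meaning an independent copy of $h=(h_1,\dots,h_T)$ that may be correlated with the online items. Put $D=\frac1T\sum_t\|v_t-c_t\|_1$. For Theorem 4.1 we take $c=v$, so that $D=0$. General $c$ is used in Section 5.

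**Lemma 4.3** (Concentration). *With probability at least $1-1/T$, all the functions*
$$H_t(\beta)=\sum_{s>t}\big(g(\beta,h_s)-g(\beta,c_s)\big),\qquad t\in[T],$$
*are $\sqrt{8nT\log T}$-Lipschitz.*

#### 4.2.2 A Stopped Coupling

For $0\le t\le T$, consider the clairvoyant market
$$M_t=(W_t;\,c_{t+1},\dots,c_T).$$
Let $z_t$ be its optimizer, with $z_t=0$ if it is degenerate. By Assumption 1, $\min_iz_{0,i}\ge\underline u$ almost surely. Let $\tau$ be the first $t$ with $\min_iz_{t,i}<\underline u/2$, or $\tau=T$ if there is none.

Halving an agent's utility costs a constant amount of $\Phi$, while $n\mathcal R\le1$. The steps after $\tau$ can therefore be ignored.

**Lemma 4.4** (Stopping). *Under Assumption 1, whenever $z_\tau>0$,*
$$n\mathcal R\le\max\Big\{1,\frac8{q\underline u}\Big\}\cdot\big(\Phi(z_0)-\Phi(z_\tau)+\underline u^{-q}D\big).$$

#### 4.2.3 Bounding the Losses

Up to time $\tau$, Lemmas 4.2 and 4.3 keep the algorithm's prices within relative error $O(\varepsilon)$ of the clairvoyant prices, where $\varepsilon$ is of order $\sqrt{n\log T/T}$. Each decision then costs $O(\varepsilon/T)$. It costs nothing unless the item is a near-tie, which has probability $O(\rho n\varepsilon)$. This gives the following bound.

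**Proposition 4.5.** *Suppose Assumption 1 holds and each $v_t$ has density at most $\rho\in[1,\infty]$, where $\rho=\infty$ means that no density is assumed. For every coupling sequence, re-solving satisfies*
$$\mathbb E[\mathcal R]\le C\left(\min\Big\{\sqrt{\frac{\log T}{nT}},\ \frac{\rho\,n\log T}{T}\Big\}+\frac{\mathbb E[D]}n\right).$$

Theorem 4.1 is the case $c=v$. Appendix C proves the three lemmas and the proposition.

## 5 Robustness to Distribution Shifts

We now allow $v_t$ and $h_t$ to have different laws.

**Theorem 5.1.** *Under Assumption 1, re-solving satisfies*
$$\mathbb E[\mathcal R]\le C\Big(\sqrt{\frac{\log T}{nT}}+\frac{\mathcal W}n\Big).$$
*If each $v_t$ has density at most $\rho$, then also $\mathbb E[\mathcal R]\le C(\rho n\log T/T+\mathcal W/n)$.*

**Proof.** Draw each pair $(v_t,c_t)$ from an optimal $\ell_1$ coupling of the laws of $v_t$ and $h_t$, independently across $t$ and independently of $h$. Then $c$ is a coupling sequence with $\mathbb E[D]=\mathcal W$. Apply Proposition 4.5. $\square$

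The first bound implies YKK's Theorem 5.1, without its requirement that $T\ge c'n\log T$.

## 6 Conclusion

The guarantee for greedy rests on homogeneity and a count of the items valued by the poorest agent. The guarantees for re-solving rest on submodularity of the support function and Hoeffding's inequality. The density bound enters our analysis only through the probability of a near-tie, which suggests a question that we leave open: *does re-solving from one sample achieve $\widetilde O(1/T)$ regret without any density assumption?*

## A Derivation of the Optimality Conditions

A maximizer $u$ exists by compactness, and it is positive. Indeed, for $p\le0$ the welfare vanishes whenever a coordinate does. For $0<p<1$ we have $\phi'(0+)=\infty$, so a vector with a zero coordinate is improved by moving slightly towards a positive feasible vector. Strict concavity of $\Phi$ gives uniqueness, and first-order optimality gives $\langle\pi(u),u\rangle=G_M(\pi(u))$.

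Substituting $u$ into both terms of (3) shows that its objective is at least $\log f(u)$. Equality requires $u$ to attain the supremum, which forces $\beta=\nabla\log f(u)$. By (2), this vector is a positive multiple of $\pi(u)$, so $G_M(\beta)=\langle\beta,u\rangle$. Since $\log f$ is concave, equality does hold at this $\beta$. $\square$

## B Missing Proofs in Section 3

### B.1 Proof of Lemma 3.2

If $m_t=0$, the claim holds because welfare never decreases. Otherwise, fix the value $w>0$ of $W_t$ and put $m=\min_iw_i$.

By (2), $\mathrm{OPT}\le\frac1T\sum_sg(\nabla f(w),v_s)$ for every item sequence. Taking expectations with $w$ held fixed gives
$$\nu\le\mathbb E_v\big[g(\nabla f(w),v)\big],$$
where $v$ is a fresh item. For $x\in[0,1]$, the formula in (2) and monotonicity of $f$ give
$$\partial_if(w+xe_i)\ge\frac1n\Big(\frac{f(w)}{w_i+1}\Big)^q\ge\Big(\frac m{m+1}\Big)^q\partial_if(w).$$
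Integrate over $x\in[0,v_{t+1,i}]$ and maximize over $i$. The safeguard is inactive, so greedy gains at least $(\frac m{m+1})^q\,g(\nabla f(w),v_{t+1})$. Its expected gain is therefore at least
$$\Big(1-\frac1{m+1}\Big)^q\nu\ge\Big(1-\frac{\max\{1,q\}}{m+1}\Big)\nu.\qquad\square$$

### B.2 Proof of Lemma 3.3

Let $\delta=\mu/2$. Just before each step, select the poorest agent, breaking ties by index. Call the step *good* if this agent values the item at least $\delta$, and let $N_t$ count the good steps through time $t$.

Since $\mu\le\mathbb E[v_{1,i}]\le\delta+\Pr(v_{1,i}\ge\delta)$ for every $i$, each step is good with conditional probability at least $\delta$. Hence $\mathbb E[x^{N_t}]\le(1-\delta+\delta x)^t$ for $x\in[0,1]$. Integrating over $x$ gives
$$\mathbb E\Big[\frac1{N_t+1}\Big]\le\frac1{\delta(t+1)}. \tag{4}$$

We now bound $N_t$ in terms of $m_t$. A good step at which the poorest agent has zero utility triggers the safeguard, which happens at most $n$ times.

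Consider any other good step $s\le t$. Write $w=W_{s-1}>0$ and $v=v_s$, and let $i$ be the selected agent and $j$ the winner. Greedy maximizes the increase in $\Phi$, so
$$w_j^{-q}\ \ge\ \int_0^{v_j}(w_j+x)^{-q}\,dx\ \ge\ \int_0^{v_i}(w_i+x)^{-q}\,dx\ \ge\ \delta\,(m_t+1)^{-q}.$$
Since $w_j\ge w_i$, the middle inequality forces $v_j\ge v_i\ge\delta$. The two outer terms give $w_j\le\delta^{-1/q}(m_t+1)$.

Thus the winner gains at least $\delta$, starting from utility at most $\delta^{-1/q}(m_t+1)$. Each agent therefore wins at most $1+\delta^{-1-1/q}(m_t+1)$ such steps, and
$$N_t+1\le2n+1+n\delta^{-1-1/q}(m_t+1)\le4n\,\delta^{-1-1/q}(m_t+1).$$
Together with (4), this proves the lemma. $\square$

### B.3 Proof of Theorem 3.1

Suppose all means are positive. Summing Lemma 3.2 from $f(W_0)=0$ gives
$$T\,\mathbb E[\mathcal R]=T\nu-\mathbb E[f(W_T)]\le\nu\max\{1,q\}\sum_{t=0}^{T-1}\mathbb E\Big[\frac1{m_t+1}\Big].$$
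Now apply Lemma 3.3, the bound $\nu\le1/n$, and $\sum_{t=1}^T1/t\le1+\log T$.

Suppose instead that only $n'<n$ agents have positive mean. If $p\le0$, then $\mathrm{OPT}=0$ almost surely. If $p>0$, the zero-mean agents receive only items that are worthless to everyone. The run is then a greedy run on the other $n'$ agents, with regret scaled by $(n'/n)^{1/p}\le1$. $\square$

## C Missing Proofs in Section 4

### C.1 Proof of Lemma 4.2

Write $G=G_M$ and $G'=G_{M'}$. Both vanish at $0$, so $G'(e_i)\ge G(e_i)-\varepsilon a\ge u_i-\varepsilon a>0$ for every $i$. The feasible set of $M'$ is convex, so $M'$ is nondegenerate.

For any item $v$, the number $g(\beta\vee\beta',v)$ is the larger of $g(\beta,v)$ and $g(\beta',v)$, and $g(\beta\wedge\beta',v)$ is at most the smaller. Hence the support function of every market is submodular:
$$G'(\beta\vee\beta')+G'(\beta\wedge\beta')\le G'(\beta)+G'(\beta').$$

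Let $\beta'=\pi(u')$, let $\beta$ be any positive multiple of $\pi(u)$, and put $d=(\beta-\beta')_+$. Then $\beta'+d=\beta\vee\beta'$ and $\beta-d=\beta\wedge\beta'$, so
$$\begin{aligned}
\langle d,u'\rangle&\le G'(\beta'+d)-G'(\beta')&&\text{since }G'(\beta')=\langle\beta',u'\rangle\\
&\le G'(\beta)-G'(\beta-d)&&\text{by submodularity}\\
&\le G(\beta)-G(\beta-d)+\varepsilon a\|d\|_1&&\text{by the Lipschitz bound}\\
&\le\langle d,u\rangle+\varepsilon a\|d\|_1&&\text{since }G(\beta)=\langle\beta,u\rangle.
\end{aligned}$$
The same chain holds with the two markets exchanged. Thus
$$\sum_i(\beta_i-\beta_i')_+\,(u_i'-u_i-\varepsilon a)\le0,\qquad\sum_i(\beta_i'-\beta_i)_+\,(u_i-u_i'-\varepsilon a)\le0 .$$

In the first sum, take $\beta=\pi((1+\varepsilon)u)$. The $i$th weight is positive exactly when $u_i'>(1+\varepsilon)u_i$, and in that case $u'_i-u_i-\varepsilon a>0$. So no such $i$ exists. In the second sum, taking $\beta=\pi((1-\varepsilon)u)$ rules out $u_i'<(1-\varepsilon)u_i$ in the same way. $\square$

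### C.2 Proof of Lemma 4.3

Exchanging $h_s$ and $c_s$ for any set of indices preserves their joint law. It therefore suffices to fix the $2T$ items, multiply the $s$th summand of each $H_t$ by an independent uniform sign $\sigma_s$, and prove the claim over the signs.

The resulting functions are continuous and piecewise linear. So it suffices to bound their partial derivatives at those $\beta>0$ for which no nonzero item has a tie for the maximum. At such $\beta$,
$$\partial_ig(\beta,v)=v_i\,\mathbf 1\big\{\beta_j/\beta_i<v_i/v_j\text{ for all }j\ne i\text{ with }v_j>0\big\}.$$
For fixed $i$, each of the $n-1$ ratios $\beta_j/\beta_i$ is compared with at most $2T$ thresholds. Hence the vector
$$\xi=\big(\partial_ig(\beta,h_s)-\partial_ig(\beta,c_s)\big)_{s\in[T]}\in[-1,1]^T$$
takes at most $(2T+1)^{n-1}$ values as $\beta$ varies.

For each such $\xi$ and each $t$, Hoeffding's inequality (1963) gives $\Pr(|\sum_{s>t}\sigma_s\xi_s|>\lambda)\le2e^{-\lambda^2/(2T)}$. Take $\lambda^2=8nT\log T$. Since $2\le n\le T$, a union bound over $t$, $i$ and $\xi$ gives failure probability at most
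$$2nT\,(2T+1)^{n-1}\,T^{-4n}\le T^{3n}\,T^{-4n}\le1/T.\qquad\square$$

### C.3 Proof of Lemma 4.4

Put $L=\Phi(z_0)-\Phi(z_\tau)+\underline u^{-q}D$ and $\beta=\pi(z_0)$, so that $\|\beta\|_\infty\le\underline u^{-q}$. Let $u$ be any time-averaged utility vector obtained by allocating, for each $t$, one of the items $v_t$ and $c_t$. Then
$$\langle\beta,u\rangle\le G_{M_0}(\beta)+\underline u^{-q}D=\langle\beta,z_0\rangle+\underline u^{-q}D. \tag{5}$$

*Case 1: $\tau=T$.* Here $z_\tau=W_T/T>0$, so the hindsight optimizer $u^*$ is positive. Concavity and (5) give $\Phi(u^*)\le\Phi(z_0)+\underline u^{-q}D$. Since $\phi'\ge1$ on $(0,1]$,
$$L\ge\Phi(u^*)-\Phi(z_T)=n\big(\phi(f(u^*))-\phi(f(z_T))\big)\ge n\mathcal R .$$

*Case 2: $\tau<T$.* Some agent $k$ has $z_{\tau,k}<z_{0,k}/2$. By (5) with $u=z_\tau$,
$$L\ge\Phi(z_0)-\Phi(z_\tau)+\langle\beta,z_\tau-z_0\rangle=\sum_i\int_{z_{\tau,i}}^{z_{0,i}}\big(x^{-q}-z_{0,i}^{-q}\big)\,dx .$$
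Every term is nonnegative. The $k$th is at least
$$z_{0,k}^{\,p}\int_{1/2}^1(x^{-q}-1)\,dx\ge\frac{q\underline u}8,$$
because $x^{-q}-1\ge q(1-x)$ and $z_{0,k}^{\,p}\ge z_{0,k}\ge\underline u$. By (1), $n\mathcal R\le1\le8L/(q\underline u)$. $\square$

### C.4 Proof of Proposition 4.5

Let $\varepsilon=\frac8{\underline u}\sqrt{n\log T/T}$. It suffices to show that
$$n\,\mathbb E[\mathcal R]\le C\big(\min\{\varepsilon,\rho n\varepsilon^2\}+\mathbb E[D]\big). \tag{6}$$
If $\varepsilon>1/2$, this follows from (1). Assume $\varepsilon\le1/2$, and set
$$r=\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^q,\qquad\theta=1-r^2\le2q\log\frac{1+\varepsilon}{1-\varepsilon}\le6q\varepsilon,\qquad K=(4/\underline u)^q .$$

**Near-ties are rare.** Let $b_t$ be the prices at the optimizer of
$$M_t^-=(W_{t-1};\,h_{t+1},\dots,h_T),$$
or the all-ones vector if this market is degenerate. The vector $b_t$ is determined before item $t$ arrives, so it is independent of $v_t$. Let $X_t$ indicate the event that the second largest of the numbers $b_{t,i}v_{t,i}$ is at least $r^2$ times the largest.

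Fix $b_t$, an agent $j$, and all coordinates of $v_t$ other than the $j$th. For $j$ to be the runner-up in such a near-tie, $v_{t,j}$ must lie in an interval of the form $[r^2\ell,\ell]\cap[0,1]$, which has length at most $\theta$. The near-ties therefore have volume at most $n\theta$, and
$$\mathbb E[X_t]\le\min\{1,\rho n\theta\}. \tag{7}$$

**Prices are close.** Work on the event of Lemma 4.3, and fix $1\le t\le\tau$, so that $\min_iz_{t-1,i}\ge\underline u/2$. We compare three markets with $M_{t-1}$. The term $\langle\beta,W_{t-1}\rangle$ cancels each time:
$$\begin{aligned}
T\,(G_{M_t}-G_{M_{t-1}})(\beta)&=\langle\beta,y_t\rangle-g(\beta,c_t),\\
T\,(G_{M_t^{\mathrm r}}-G_{M_{t-1}})(\beta)&=g(\beta,v_t)-g(\beta,c_t)+H_t(\beta),\\
T\,(G_{M_t^-}-G_{M_{t-1}})(\beta)&=-g(\beta,c_t)+H_t(\beta).
\end{aligned}$$
The functions $\langle\cdot,y_t\rangle$, $g(\cdot,v_t)$ and $g(\cdot,c_t)$ have partial derivatives in $[0,1]$. So each right-hand side has Lipschitz constant at most
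$$1+\sqrt{8nT\log T}\le4\sqrt{nT\log T}=T\varepsilon\underline u/2 .$$
By Lemma 4.2 with $a=\underline u/2$, all three markets are nondegenerate, and their optimizers lie between $(1-\varepsilon)z_{t-1}$ and $(1+\varepsilon)z_{t-1}$.

Let $\gamma=\pi(z_t)$, and let $\beta$ be the prices at the optimizer of $M_t^{\mathrm r}$. Then $\|\gamma\|_\infty\le K$, and any two of $\gamma,\beta,b_t$ have coordinatewise ratios in $[r,1/r]$.

**Each decision costs little.** We claim that
$$g(\gamma,v_t)-\langle\gamma,y_t\rangle\le K\theta X_t. \tag{8}$$
This is clear if $v_t=0$. Otherwise, by (P), the item is fully allocated, and every agent $j$ who receives a share satisfies
$$\gamma_jv_{t,j}\ge r\beta_jv_{t,j}=r\,g(\beta,v_t)\ge r^2g(\gamma,v_t).$$
So the left side of (8) is at most $\theta\,g(\gamma,v_t)\le K\theta$. If $X_t=0$, the top agent under $b_t$ is also the unique top agent under both $\beta$ and $\gamma$, and the left side is zero. This proves (8).

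**Summing the losses.** By concavity of $\Phi$, Proposition 2.1 and (8),
$$\begin{aligned}
\Phi(z_{t-1})-\Phi(z_t)&\le\langle\gamma,z_{t-1}-z_t\rangle\le G_{M_{t-1}}(\gamma)-G_{M_t}(\gamma)\\
&=\frac1T\big(g(\gamma,c_t)-\langle\gamma,y_t\rangle\big)\le\frac KT\big(\|v_t-c_t\|_1+\theta X_t\big).
\end{aligned}$$
Sum over $t\le\tau$. The comparison at $t=\tau$ showed that $z_\tau>0$, so Lemma 4.4 applies. On the event of Lemma 4.3, it gives
$$n\mathcal R\le C\Big(D+\frac\theta T\sum_{t=1}^TX_t\Big).$$
The complementary event has probability at most $1/T$, and $n\mathcal R\le1$ always. Taking expectations and using (7),
$$n\,\mathbb E[\mathcal R]\le\frac1T+C\big(\mathbb E[D]+\min\{\theta,\rho n\theta^2\}\big).$$
Since $\theta\le6q\varepsilon$ and $1/T\le\min\{\varepsilon,\rho n\varepsilon^2\}$, this proves (6). $\square$
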